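\documentclass[11pt,twoside]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\F{\mathbb{F}}
\def\E{\mathsf{E}}
\def\cE{\mathcal{E}}
\def\cT{\mathcal{T}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{An application of the second moment method to sets avoiding several linear equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short counting proof of Shkredov's theorem on subsets of $\F_p$ that avoid many linear equations in three variables. It uses neither sum--product estimates nor the Fourier transform. It yields all three bounds of the theorem in every finite field, with no restriction on the size of the set, and it raises the exponent $3/10$ in the second bound to $1/3$. Over general finite fields the exponent $1/3$ is best possible.
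\end{abstract}

\section{Introduction}

Let $\F_q$ be a finite field. A set $A\subseteq \F_q$ {\it avoids} the equation $ax+by+cz=d$ if the equation has no solution with $x,y,z\in A$. A single equation can often be avoided by a set of positive density. Shkredov \cite{S} proved that in a prime field $\F_p$ the density of a set avoiding $t$ equations decays like a power of $t$. We begin with the case that is easiest to state. The full result is Theorem \ref{t:main} in section \ref{sec:proof}.

\begin{theorem}\label{t:intro}
Let $A\subseteq\F_q$ avoid the $t$ equations
\begin{equation}\label{f:intro}
 x+a_jy+b_jz=d_j\,,\qquad a_j,b_j\neq 0\,,\qquad j=1,\dots,t\,.
\end{equation}
Suppose that for every $j$ at least one of $a_j$, $b_j$, $a_j/b_j$ differs from the corresponding quantity in all the other equations. Then
$$
 |A|\le 3^{1/3}\,\frac{q}{t^{1/3}}\,.
$$
On the other hand, if $q=p$ is prime and $1\le t<p/4$, then some system of this kind, with $d_j=b_j$, is avoided by a set of size at least $p/(12\,t^{1/2})$.
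\end{theorem}

Theorem 1 of \cite{S} gives $|A|=O(p/t^\kappa)$ for $\kappa<3/20$, provided $|A|\gg p^{39/47}$, together with a lower bound of the same order as ours. The general theorem \cite[Section 6]{S} consists of three bounds, which we recall in Remark \ref{r:compare}. The second of them allows any $\kappa<3/10$ above. The proof applies point--plane incidence estimates to the set of large Fourier coefficients of $A$.

We know of two earlier shortcuts, both recorded in \cite{S}. Schoen found a short proof of the first of the three bounds, with exponent $1/3$ and in any finite field. It also works with the large Fourier coefficients, and it needs both the $a_j$ and the $b_j$ to be distinct. For the families $x+y+\lambda z=0$ and for Cartesian products, Shkredov deduced the exponent $1/3$ from a theorem of S\'ark\"ozy \cite{Sarkozy}.

Our method is to compute one variance, that of the number of representations of an element as $x+sy$ with $x,y\in A$. If $s$ is the ratio of two coefficients of an avoided equation, then $|A|$ elements have no representation, and so the variance is large. Since two points determine a line, this can happen for few $s$ only. All three bounds follow at once.

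The variance computation itself is well known. It goes back at least to the first lemma of Bourgain, Katz and Tao \cite{BKT}. Murphy and Petridis \cite{MP} used it to reprove a number of results, including Vinh's incidence theorem \cite{Vinh}, and the first inequality in (\ref{f:key}) below can also be read off from \cite{Vinh} or \cite[Corollary 1]{MP}. In fact, both halves of our argument have Fourier counterparts in \cite{S}. A form of (\ref{f:large}) starts the proof of the second bound there, and a form of (\ref{f:sum}) appears as a trivial estimate at the very end of that paper. Our contribution is the observation that this elementary count gives the whole theorem, in a stronger form. No result of \cite{S}, or of the other papers just mentioned, is used in the proofs.

Section \ref{sec:def} fixes the notation. Section \ref{sec:examples} describes the families of equations and gives two constructions. One is the lower bound in Theorem \ref{t:intro}, and the other shows that $1/3$ cannot be improved over general fields. The upper bounds do not depend on these constructions and are proved in sections \ref{sec:prelim} and \ref{sec:proof}. In section \ref{sec:app} we treat non--averaging sets.

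\section{Definitions}\label{sec:def}

Throughout, $p$ is a prime, $q$ is a prime power, $\F_q^*=\F_q\setminus\{0\}$ and $[n]=\{1,\dots,n\}$. The constants implied by $\ll$ and $\gg$ in our results are absolute. For $A\subseteq\F_q$ and $s,w\in\F_q$ put
$$
 r_s(w)=|\{(x,y)\in A^2 ~:~ x+sy=w\}|\,.
$$
The mean value of $r_s$ is $|A|^2/q$, and we set
\begin{equation}\label{f:V}
 V(s)=\sum_{w\in\F_q}\Big(r_s(w)-\frac{|A|^2}{q}\Big)^2
     =\sum_{w\in\F_q}r_s(w)^2-\frac{|A|^4}{q}\,.
\end{equation}
The {\it additive energy} of $A$ is $\E^+(A)=\sum_w r_1(w)^2$. As in \cite{S}, we write
$$
 \E^+_*(A)=\E^+(A)-\frac{|A|^4}{q}=V(1)\,.
$$

\section{Examples of families and of sets avoiding them}\label{sec:examples}

By a {\it family} $\cE$ we mean a nonempty set of equations
$$
 a_jx+b_jy+c_jz=d_j\,,\qquad a_j,b_j,c_j\in\F_q^*\,,\quad d_j\in\F_q\,,
$$
whose triples $(a_j,b_j,c_j)$ are pairwise non--proportional. A set avoids $\cE$ if it avoids each of these equations. Choose one of the three variables and scale every equation so that this variable has coefficient $1$. The two remaining coefficients then give $|\cE|$ distinct points $(u,v)$ of the plane. The first two of the following quantities were introduced in \cite{S}.

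\begin{definition}
Let $\cT(\cE)$ be the largest size of a set of these points with pairwise distinct $u$ and pairwise distinct $v$. Let $\cT_*(\cE)$ be the largest size of a set of these points in which every point is the only one with its value of $u$, or the only one with its value of $v$, or the only one with its value of $u/v$. In both cases the maximum is also taken over the choice of the variable. Finally, let
$$
 R(\cE)=\bigcup_j\Big\{\frac{a_j}{b_j},\frac{b_j}{a_j},\frac{a_j}{c_j},\frac{c_j}{a_j},\frac{b_j}{c_j},\frac{c_j}{b_j}\Big\}\subseteq\F_q^*\,.
$$
\end{definition}

For each of our points the three numbers $u$, $v$, $u/v$ lie in $R(\cE)$. Hence
\begin{equation}\label{f:R}
 \cT(\cE)\le|R(\cE)|\,,\qquad \cT_*(\cE)\le3|R(\cE)|\,,\qquad |\cE|\le|R(\cE)|^2\,.
\end{equation}
Only (\ref{f:R}) is needed for the upper bounds.

\bigskip

The first example is a variant of the construction in \cite[Section 3]{S}. It uses the following count. If $k^2<p$, then
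\begin{equation}\label{f:fractions}
 |\{i/j\in\F_p ~:~ i,j\in[k]\}|\ge k^2/2\,.
\end{equation}
Indeed, $ij'\equiv i'j \pmod p$ forces $ij'=i'j$, so different coprime pairs give different elements of $\F_p$. The number of pairs that are not coprime is at most $k^2\sum_{l\ {\rm prime}}l^{-2}<k^2/2$.

\begin{proposition}\label{p:lower}
Let $1\le t<p/4$. There is a set $A\subseteq\F_p$ with $|A|\ge p/(12\,t^{1/2})$ which avoids the equations
\begin{equation}\label{f:lower}
 x+sy+(1+s)z=1+s
\end{equation}
for $t$ distinct values $s\ne0,-1$. This family has $\cT(\cE)=\cT_*(\cE)=|\cE|=t$.
\end{proposition}

\begin{proof}
Take an integer $k\ge2$ with $2t\le k^2\le4t$, so that $2k\le k^2<p$. By (\ref{f:fractions}) we can choose $t$ distinct elements $s=i/j$ with $i,j\in[k]$, and none of them is $0$ or $-1$. Let $m\ge1$ be the largest integer with $2k(2m-1)<p$, and put $A=[m]$. After multiplication by $j$, equation (\ref{f:lower}) reads
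$$
 jx+iy+(i+j)(z-1)\equiv0\pmod p\,.
$$
For $x,y,z\in[m]$ the left side is an integer between $1$ and $2k(2m-1)<p$, so there are no solutions. By the maximality of $m$ we have $p\le2k(2m+1)\le6km\le12\,t^{1/2}m$.
\end{proof}

The second example shows that, over general fields, the exponents $1/3$ in Theorem \ref{t:main} and $1/6$ in Corollary \ref{c:all} are optimal (note that $\cT_*\ge\cT$). It rests on the classical fact that an orbit of the Singer subgroup of order $h^2+1$ in the projective $3$--space over $\F_h$ has no three collinear points, see \cite{Ebert}. We include a proof of this fact.

\begin{proposition}\label{p:sharp}
Let $h$ be a prime power and let $q$ be a power of $h^4$. There is a family $\cE$ with $\cT(\cE)\gg h^3$ and $|\cE|\gg h^6$ which is avoided by a set $A\subseteq\F_q$ with $|A|\gg q/h$.
\end{proposition}

\begin{proof}
Our equations will be homogeneous, so it is enough to treat $q=h^4$. For larger $q$ one takes the preimage of $A$ under an $\F_{h^4}$--linear surjection $\F_q\to\F_{h^4}$.

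Write $\bar x=x^{h^2}$ and let $\Gamma=\{x\in\F_q^* : x\bar x\in\F_h\}$. This is a cyclic group of order $(h^2+1)(h-1)$ containing $\F_h^*$. We claim that
\begin{equation}\label{f:cap}
 x,y,z\in\Gamma\,,\quad x+y+z=0\quad\Longrightarrow\quad y/x\in\F_h^*\,.
\end{equation}
Indeed, both $w=y/x$ and $1+w=-z/x$ lie in $\Gamma$. So $w\bar w$ and $w+\bar w=(1+w)(1+\bar w)-1-w\bar w$ lie in $\F_h$. Thus $w$ is a root of a quadratic over $\F_h$, whence $\bar w=w$. Now $2w,w^2\in\F_h$, which gives $w\in\F_h$ in odd and in even characteristic respectively.

Let $\varphi:\Gamma\to\Z/(h^2+1)\Z$ be a surjective homomorphism with kernel $\F_h^*$. Put $m=\lfloor(h^2+1)/3\rfloor$ and
$$
 A=\varphi^{-1}(\{0,\dots,m-1\})\,,\qquad U=\varphi^{-1}(\{m,\dots,2m-1\})\,.
$$
Then $|A|=|U|=m(h-1)\gg h^3$. If $x,y\in A$ and $u\in U$, then $\varphi(uy)\in\{m,\dots,3m-2\}$ differs from $\varphi(x)$. By (\ref{f:cap}), the set $A$ avoids all the $|U||\Gamma|\gg h^6$ equations
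$$
 x+uy+\gamma z=0\,,\qquad u\in U\,,\quad\gamma\in\Gamma\,.
$$
For a fixed $u$, the points $(1/\gamma,u/\gamma)$ show that $\cT(\cE)\ge|\Gamma|\gg h^3$.
\end{proof}

\section{Preliminaries}\label{sec:prelim}

We need one standard lemma (compare \cite{BKT} and \cite[Lemma 1]{MP}).

\begin{lemma}\label{l:V}
For any $A\subseteq\F_q$ we have
\begin{equation}\label{f:sum}
 \sum_{s\in\F_q}V(s)\le q|A|^2\,,
\end{equation}
and $V(s)\le\E^+_*(A)$ for every $s\ne0$.
\end{lemma}

\begin{proof}
The sum $\sum_w r_s(w)^2$ counts the quadruples $(x,y,x',y')\in A^4$ with
\begin{equation}\label{f:quad}
 x-x'=s(y'-y)\,.
\end{equation}
A quadruple with $(x,y)=(x',y')$ satisfies (\ref{f:quad}) for all $q$ values of $s$, and any other quadruple does so for at most one value. Hence $\sum_s\sum_w r_s(w)^2\le q|A|^2+|A|^4$, and (\ref{f:sum}) follows from (\ref{f:V}).

Let $\rho(w)$ be the number of ways to write $w$ as a difference of two elements of $A$. Then (\ref{f:quad}) has $\sum_w\rho(sw)\rho(w)$ solutions. For $s\ne0$ the Cauchy--Schwarz inequality bounds this by $\sum_w\rho(w)^2$, which is its value at $s=1$. So $V(s)\le V(1)$.
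\end{proof}

\section{The proof of the main result}\label{sec:proof}

\begin{theorem}\label{t:main}
Let a nonempty set $A\subseteq\F_q$ avoid a family $\cE$. Then
\begin{equation}\label{f:main12}
 |A|\le\frac{q}{\cT(\cE)^{1/3}}\,,\qquad\qquad |A|\le3^{1/3}\,\frac{q}{\cT_*(\cE)^{1/3}}\,,
\end{equation}
and
\begin{equation}\label{f:main3}
 |A|\le q\left(\frac{3}{\cT_*(\cE)}\right)^{35/159}\left(\frac{\E^+_*(A)}{|A|^3}\right)^{22/159}.
\end{equation}
\end{theorem}

\begin{proof}
Let $s\in R(\cE)$. After renaming the variables, $s=b/a$ for some equation $ax+by+cz=d$ avoided by $A$. This means that $r_s$ vanishes at the $|A|$ distinct points $(d-cz)/a$, $z\in A$. Each of them contributes $(|A|^2/q)^2$ to the first sum in (\ref{f:V}), so
\begin{equation}\label{f:large}
 V(s)\ge\frac{|A|^5}{q^2}\qquad\mbox{for all } s\in R(\cE)\,.
\end{equation}
Put $\delta=|A|/q$. Comparing (\ref{f:large}) with the two parts of Lemma \ref{l:V}, and using $V\ge0$, we get
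\begin{equation}\label{f:key}
 \delta^3\le\frac{1}{|R(\cE)|}\qquad\mbox{and}\qquad\delta^2\le\frac{\E^+_*(A)}{|A|^3}\,.
\end{equation}
By (\ref{f:R}), the first inequality gives both bounds (\ref{f:main12}). Finally, since $\delta\le1$,
$$
 \delta^{159}\le(\delta^3)^{35}(\delta^2)^{22}\le\left(\frac{3}{\cT_*(\cE)}\right)^{35}\left(\frac{\E^+_*(A)}{|A|^3}\right)^{22},
$$
which is (\ref{f:main3}).
\end{proof}

The system (\ref{f:intro}) has $\cT_*(\cE)=t$, so Theorem \ref{t:intro} follows from Theorem \ref{t:main} and Proposition \ref{p:lower}.

\begin{remark}\label{r:compare}
The main theorem of \cite{S} concerns $q=p$. For $|A|\gg p^{39/47}$ it states that
$$
 |A|\ll p/\cT(\cE)^{\kappa_1}\quad(\kappa_1<10/31)\,,\qquad |A|\ll p/\cT_*(\cE)^{\kappa_2}\quad(\kappa_2<3/10)\,.
$$
For $|A|\gg p^{7/9}$, $\cT_*(\cE)<p^{2/3}$ and $\kappa_3<35/159$ it states that
$$
 |A|\ll\max\left\{\frac{p}{\cT_*(\cE)^{\kappa_3}}\left(\frac{\E^+_*(A)}{|A|^3}\right)^{22/159},\ \frac{p}{\cT_*(\cE)^{69/183}}\right\}.
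$$
Theorem \ref{t:main} implies each of these bounds. It shows that the side conditions and the second term of the maximum can be dropped. The exponents in (\ref{f:main3}) were chosen only to match \cite{S}, and (\ref{f:key}) is stronger.
\end{remark}

With no assumption on the geometry of the family, \cite[Section 6]{S} gives $|A|\ll p/|\cE|^{\kappa}$ for $\kappa<5/31$ and $|A|\gg p^{39/47}$. From (\ref{f:key}) and the last inequality in (\ref{f:R}) we obtain the following.

\begin{corollary}\label{c:all}
If $A\subseteq\F_q$ avoids a family $\cE$, then $|A|\le q/|\cE|^{1/6}$.
\end{corollary}

For prime fields the best exponent in (\ref{f:main12}) lies between $1/3$ and $1/2$, and we do not determine it. By Proposition \ref{p:sharp}, no argument valid in all finite fields can go beyond $1/3$.

\section{A further application}\label{sec:app}

The same argument applies to equations that have few solutions rather than none. If $a,b,c\ne0$, then the number of solutions of $ax+by+cz=d$ in $A$ is $N=\sum_{z\in A}r_{b/a}((d-cz)/a)$. By the Cauchy--Schwarz inequality,
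\begin{equation}\label{f:robust}
 \Big(N-\frac{|A|^3}{q}\Big)^2\le|A|\,V(b/a)\,.
\end{equation}

A set $A\subseteq\F_p$ is {\it non--averaging of order $t$} if, for all $m,n\in[t]$, every solution of $mx+ny=(m+n)z$ in $A$ has $x=y=z$. We recover the bound of \cite[Section 7]{S} for such sets, with an explicit constant.

\begin{theorem}
Let $p$ be an odd prime and let $A\subseteq\F_p$ be non--averaging of order $t<\sqrt p$. Then $|A|\le2p/t^{2/3}$.
\end{theorem}

\begin{proof}
Since $2p/t^{2/3}>2p^{2/3}$, we may assume that $|A|^2\ge2p$. For $m,n\in[t]$ we have $m+n<p$, and the corresponding equation has $N=|A|\le|A|^3/(2p)$ solutions. So (\ref{f:robust}) gives $V(n/m)\ge|A|^5/(4p^2)$. By (\ref{f:fractions}) there are at least $t^2/2$ different ratios $n/m$. Now (\ref{f:sum}) yields $t^2|A|^5/(8p^2)\le p|A|^2$, which is the required bound.
\end{proof}

\end{document}
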